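# Thimbles as Verma modules: a short proof of the Mak–Smith theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mak and Smith proved that the Fukaya–Seidel category of a natural Lefschetz fibration on an open subset of the Hilbert scheme of the $A_{m-1}$ Milnor fibre is derived equivalent to the extended arc algebra. We give a short proof, for all $n\le m$ and every field of characteristic zero. It works only with the thimbles, computes no higher product, and needs one curve count beyond the case $n=1$.

## 1. Introduction

Let $E=\{\xi\eta=\chi(z)\}\subset\mathbb C^3$, where $\chi(z)=(z-1)\cdots(z-m)$. Let $\mathcal Y\subset\operatorname{Hilb}^n(E)$ be the affine open set of subschemes whose projection to the $z$-line has length $n$. This projection is the zero scheme of a monic polynomial $q$ of degree $n$. The sum of the roots of $q$ defines $\pi_{n,m}:\mathcal Y\to\mathbb C$.

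Let $K=K_{n,m}$ be the extended arc algebra [St, BS], with its usual grading and zero differential.

**Theorem** (Mak–Smith [MS, Theorem 1.1]). *For $n\le m$ and every field $\Bbbk$ of characteristic zero, $D^\pi\mathcal{FS}(\pi_{n,m})$ is quasi-equivalent to the dg category of perfect $K$-modules.*

Ungraded $K$-modules form the principal block of parabolic category $\mathcal O$ for the partition $(n,m-n)$ [St, BS]. This gives the Morita equivalence with category $\mathcal O$ stated in [MS]. If $n=0$ or $n=m$, both sides are $D^b(\Bbbk)$, so we assume $0<n<m$.

### Previous work

The only proof I know is the original one [MS, §§2–9]. It constructs a cylindrical model of the Fukaya–Seidel category and a generating collection indexed by cup diagrams. It computes their cohomology algebra by reduction to the work of Abouzaid and Smith [AS1, AS2]. It then proves formality by counting discs in a partial compactification. This last step is not automatic: Barmeier and Wang [BW] showed that $K$ is not intrinsically formal when $2\le n\le m-2$.

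Related results concern other spaces or potentials: hypertoric varieties [CGH] and multiplicative Coulomb branches [ADLSZ, vdK]. Colin, Honda and Tian [CHT] give a conjectural algebraic model for the endomorphisms of the thimbles.

### What is new

The statement is Mak and Smith's; the proof is new. It has three steps.

1. The thimbles behave like Verma modules: nonzero degree-zero morphism spaces are lines, and compositions are nonzero (Proposition 3).
2. Iterated extensions of thimbles give generators whose endomorphism algebra lies in degree zero, and is therefore formal (Proposition 5).
3. After twisting by a formal $B$-field, these generators give the Braden–MacPherson sheaves of the Grassmannian (Proposition 9).

The endomorphism algebra is then the Koszul dual of $K$, and the theorem follows. We do not identify the cup-diagram Lagrangians with particular modules, which [MS] does in addition to the theorem.

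Deforming and checking in codimension one is Soergel's method [So], put in the language of moment graphs by Fiebig [Fi]. The rectangles of §3 are modelled on Auroux's computation for symmetric products of curves [Au]; compare also [CHT]. Generators in degree zero appear in another setting in [ADLSZ].

### What is assumed

From [MS] we take only the definition of the category. We use standard exact Floer theory [Se]: its foundations, independence of auxiliary choices, the Künneth formula, the TQFT structure, and the relation between thimbles and vanishing cycles. We also use four classical results on Grassmannians and arc algebras, stated in §6. None of the four involves symplectic geometry.

## 2. The thimbles

### 2.1. The category

The letters $I,J,L$ denote $n$-element subsets of $\{1,\dots,m\}$. A *type* $\sigma:I\to J$ is a bijection with $\sigma(a)\ge a$ for all $a$. Its *strands* are the pairs $(a,\sigma(a))$, and a strand *moves* if $\sigma(a)>a$. Let $\ell(\sigma)$ be the number of inversions.

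Write $I\le J$ if a type $I\to J$ exists. The order-preserving bijection is then a type. The least subset is $o=\{1,\dots,n\}$. An *edge* $I\nearrow J$ is a type with exactly one moving strand $(a,b)$. Its *label* is the linear form $\alpha_{IJ}=x_a-x_b$.

Choose distinct angles $\phi_I\in(-\pi,0)$ with $\phi_I>\phi_J$ whenever $I<J$. Let $T^I_a\subset E$ be the thimble over the ray $a+e^{i\phi_I}\mathbb R_{\ge0}$. For $I<J$, the rays of $T^I_a$ and $T^J_b$ meet exactly when $a\le b$.

Let $\delta$ be the discriminant of $q$. Then
$$\mathcal Y\setminus\{\delta=0\}=(E^n\setminus\{\delta=0\})/S_n .$$
The exact symplectic form on $\mathcal Y$ tames the complex structure and is the product form outside a small neighbourhood of $\{\delta=0\}$. The thimbles of $\pi_{n,m}$ are $\Delta_I=\prod_{a\in I}T^I_a$. We perturb their factors slightly to obtain transversality.

By definition [MS, §4.2], $\mathcal{FS}(\pi_{n,m})$ is the directed category on the $\Delta_I$. Its morphisms are $CF(\Delta_I,\Delta_J)$ for $I<J$, the scalars for $I=J$, and zero otherwise. The product holomorphic volume form extends over $\mathcal Y$, so the degree of an intersection point is the sum of the degrees of its $n$ components.

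We perturb the complex structure only on a compact subset of the region where the symplectic form is the product form. This suffices for transversality, because polygons have their boundaries in that region.

We will reuse the argument for compactness. Let $w\in\mathbb C$ lie off the projections of the thimbles, and suppose the complex structure is standard near $\{q(w)=0\}$. The number of zeros of $q(w)$ on a polygon is then the winding number about $w$ of the cycle traced by the roots along its boundary. For large $|w|$ this is zero. By the open mapping theorem the roots cannot escape along the rays either. The maximum principle then bounds the remaining affine coordinates. The same argument works in $E^n$. It also shows that restricting the base to a large disc, as [MS] does, changes nothing.

### 2.2. A formal twist

Put $R=\mathbb Q[[x_1,\dots,x_m]]$, with maximal ideal $\mathfrak m$. A bar denotes reduction modulo $\mathfrak m$.

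The group $H_2(E)$ is the root lattice of type $A_{m-1}$. So there is a class $\beta\in H^2(E;\mathfrak m)$ whose value on a matching sphere from $a$ to $b$ is $\pm(x_a-x_b)$. The class $\sum_i\mathrm{pr}_i^*\beta$ descends from $E^n$ to $\operatorname{Sym}^nE$ and pulls back to $\mathcal Y$.

Choose a cocycle representing this class, and a primitive on each contractible $\Delta_I$. These assign to each polygon $u$ an element $\beta(u)\in\mathfrak m$, additive under gluing. Counting polygons with weight $e^{\beta(u)}$ gives a directed $A_\infty$-category $\mathcal D$ over $R$. Other choices only rescale the generators. The reduction $\bar{\mathcal D}$ is $\mathcal{FS}(\pi_{n,m})$ over $\mathbb Q$.

For twisted complexes $X,Y$ over $\mathcal D$ and an ideal $\mathfrak a\subset R$, write
$$\operatorname{Hom}^i_{\mathfrak a}(X,Y)=H^i\big(\hom(X,Y)\otimes R/\mathfrak a\big).$$
We omit $i$ or $\mathfrak a$ when it is zero. A bounded complex $C$ of finite free $R$-modules is homotopy equivalent to a *minimal form*, whose differential vanishes modulo $\mathfrak m$. Its ranks are the dimensions of the $H^i(\bar C)$.

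**Lemma 1.** *The thimbles in $E$ can be graded so that, for $I<J$,*
$$CF(T^I_a,T^J_a)\simeq R,\qquad CF(T^I_a,T^J_b)\simeq\big[R\xrightarrow{\,x_a-x_b\,}R\big]\quad(a<b),$$
*in degree $0$ and in degrees $0,1$ respectively. Modulo $\mathfrak m$, products of nonzero degree-zero classes are nonzero, and multiplication by the generator of the first complex is an isomorphism on cohomology.*

*Proof.* In the first case the only intersection point is the critical point. It is the continuation element for rotating the ray.

Thimbles from distinct critical points have the same Floer cohomology and products as their vanishing cycles in the fibre $\mathbb C^*$ [Se, §18]. These are all the same circle, with the bounding spin structure, and we give them the same grading. So the untwisted cohomology is $H^*(S^1)$ with the cup product.

After perturbation there are two generators, joined by two bigons of opposite sign. The difference of the bigons, capped off in the thimbles, is the matching sphere. The twisted differential is therefore a unit times $1-e^{x_a-x_b}$, hence a unit times $x_a-x_b$. ∎

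### 2.3. The filtration by inversions

A point of $\Delta_I\cap\Delta_J$ consists of a point in each $T^I_a\cap T^J_{\sigma(a)}$, for some type $\sigma$. Thus $\hom(\Delta_I,\Delta_J)=\bigoplus_\sigma C_\sigma$ as a graded module.

**Proposition 2.**

**(a)** *The component $C_{\sigma_d}\otimes\dots\otimes C_{\sigma_1}\to C_\tau$ of $\mu^d$ vanishes unless either $\ell(\tau)<\sum\ell(\sigma_i)$, or $\ell(\tau)=\sum\ell(\sigma_i)$ and $\tau=\sigma_d\cdots\sigma_1$. Call components of the second kind* leading.

**(b)** *With the leading differential, $C_\sigma$ is homotopy equivalent to the tensor product of the complexes $[R\xrightarrow{x_a-x_b}R]$, in degrees $0,1$, over the moving strands $(a,b)$ of $\sigma$.*

**(c)** *If $\ell(\tau\sigma)=\ell(\tau)+\ell(\sigma)$, the leading product $H^*(\bar C_\tau)\otimes H^*(\bar C_\sigma)\to H^*(\bar C_{\tau\sigma})$ is nonzero in degree zero. It is an isomorphism if no strand is moved by both $\sigma$ and $\tau$.*

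*Proof.* On $\Delta_I$, let $z_a$ be the root near the ray from $a$. For $a<b$, the difference $z_b-z_a$ has an argument in $(\phi_I,\phi_I+\pi)$. Twice the sum of these arguments is a continuous argument $\vartheta_I$ of $\delta$ on $\Delta_I$.

Compare $\vartheta_I$ and $\vartheta_J$ at an intersection point of type $\sigma$. For a non-inverted pair of strands the two arguments agree, since both lie in $(-\pi,\pi)$. For an inverted pair their difference is an odd multiple of $\pi$ in $(-\pi,2\pi)$, so it is $\pi$. Hence $\vartheta_I-\vartheta_J=2\pi\ell(\sigma)$.

Going round the boundary of a polygon $u$ with input types $\sigma_i$ and output type $\tau$, we get
$$\#\{\text{zeros of }\delta\circ u\}=\sum_i\ell(\sigma_i)-\ell(\tau).\tag{1}$$
All zeros count positively. If there are none, $u$ lifts to $E^n$, which forces $\tau=\sigma_d\cdots\sigma_1$. This proves (a).

Conversely, when the right side of (1) is zero, every polygon in $E^n$ with the lifted boundary conditions avoids $\{\delta=0\}$ and descends to $\mathcal Y$. So the leading components are the Floer operations of product Lagrangians in $E^n$. Parts (b) and (c) now follow from the Künneth formula and Lemma 1. ∎

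In particular, there are no morphisms of negative degree between thimbles, modulo any ideal.

## 3. The Verma property

**Proposition 3.** *For $I\le J$, the space $\operatorname{Hom}_{\mathfrak m}(\Delta_I,\Delta_J)$ is a line, spanned by a class $e_{IJ}$. For $I\le J\le L$ we have $e_{JL}e_{IJ}\ne0$.*

*Proof.* Let $I<J$ and let $\sigma$ be the order-preserving type. By Proposition 2, $\bar C_\sigma$ is a subcomplex, and the quotient has no cohomology in negative degrees. So the line $H^0(\bar C_\sigma)$ injects into $\operatorname{Hom}_{\mathfrak m}(\Delta_I,\Delta_J)$. Let $e_{IJ}$ span it. Products of these classes have only a leading component, so they are nonzero.

It remains to show that the untwisted group $HF^0(\Delta_I,\Delta_J)$ has dimension at most one. The untwisted complex is defined over $\mathbb Z$, so it suffices to prove this over $\mathbb F_2$. We may choose the auxiliary data to suit this one pair.

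**Step 1: a convenient position.** Translate the $J$-rays slightly to the right, and bend their initial segments back to the critical values. The $I$-ray from $a$ now crosses the $J$-ray from $b$ once whenever $a\le b$, including $a=b$. Let $\Omega$ be a closed rectangle below the bends that contains all these crossings in its interior.

Give $E$ the Kähler form with potential
$$\log\big(1+\kappa(z)(|\xi|^2+|\eta|^2)\big)+\Lambda|z|^2.$$
Here $\kappa>0$ equals $1/|\chi|$ near $\Omega$ and is constant near infinity. The first term gives Fubini–Study forms on the fibres of $\mathbb P^2\times\mathbb C\to\mathbb C$, so the form is positive for $\Lambda\gg0$.

By symmetry, each thimble is the set $\{|\xi|=|\eta|\}$ over its path. Near $\Omega$, the coordinates $z$ and $y=\xi/\sqrt{\chi(z)}\in\mathbb C^*$ split $E$ as a product, both holomorphically and symplectically. Each thimble becomes a segment times the unit circle. By small Hamiltonian isotopies, cut off outside a neighbourhood of $\Omega$, replace the $2n$ unit circles by circles that meet pairwise transversally in two points and have no triple points.

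Over each crossing there is one intersection point of degree $0$ and one of degree $1$. A common critical point now has degree $2$, because the two paths leave it in the opposite order. So each type $\sigma$ has one generator $1_\sigma$ of degree $0$. It has one generator $\theta_{\sigma,c}$ of degree $1$ for each $c\in I$, which uses the degree-one point on the strand from $c$. All other generators have degree at least $2$.

We claim that
$$\mu^1(1_\sigma)=\sum_{\substack{\tau=\sigma\circ(a\,b)\\ \ell(\tau)=\ell(\sigma)-1}}(\theta_{\tau,a}+\theta_{\tau,b})+\big(\text{terms with }\ell\le\ell(\sigma)-2\big).\tag{2}$$
Each $\tau$ in this sum is a type: if $a<b$, then $\sigma(a)>\sigma(b)\ge b$. The leading differential of $1_\sigma$ vanishes, because the bigons in each factor cancel. So we need only treat outputs with $\ell(\tau)=\ell(\sigma)-1$.

**Step 2: the shape of a strip.** Use the integrable complex structure, and consider a possibly broken strip from $1_\sigma$ to such a $\theta_{\tau,c}$. The cycle traced by its roots has winding number zero outside $\Omega$. By the argument in §2.1, all its pieces lie over $\Omega$.

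Write $S=\mathbb R\times[0,1]$. A strip over $\Omega$ is the same as a curve
$$\Sigma=\{(s,z):q_s(z)=0\}\subset S\times\Omega$$
together with a holomorphic function $y:\Sigma\to\mathbb C^*$.

By (1), $\delta$ has one simple zero on one piece and no other zeros. So the curves $\Sigma$ are smooth. Together they consist of copies of $S$ and one double cover $Q\to S$ with a single branch point. The surface $Q$ is a disc with four corners, and $\tau=\sigma\circ(a\,b)$ for the two strands involved.

By the argument principle, $z$ is constant on each copy of $S$, whose boundary maps to two lines. By the same principle, $z$ maps $Q$ isomorphically onto the parallelogram $\Pi$ bounded by its four lines.

Conversely, let $\tau$ occur in (2), with parallelogram $\Pi$. There is a double cover $f:\Pi\to S$ with the required boundary values, unique up to translation. Its imaginary part is the bounded harmonic function equal to $0$ on the $I$-sides and $1$ on the $J$-sides. Adding the constant roots gives a family $q_s$ joining the two types. Formula (1) involves only $q_s$. It shows that $\sigma$ is the input and that the branch point is the only zero of $\delta$.

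Thus $\Sigma$ exists and is unique up to translation. It remains to count the functions $y$.

**Step 3: the count.** We use the index formula and automatic regularity for discs mapping to a surface [Se, §§11, 13]. On a copy of $S$, the index of $y$ is its output degree minus its input degree. On $\Pi$, with its fixed conformal structure, it is the total output degree minus the total input degree minus one. Solutions of nonnegative index are regular.

We can arrange that no solution has negative index. For strips this is automatic. A map from $\Pi$ is nonconstant, as there are no triple points, so it is regular once the conformal structure is allowed to vary. Negative index therefore occurs for only countably many conformal structures. We avoid these by translating the $J$-rays generically.

For a possibly broken strip from $1_\sigma$ to $\theta_{\tau,c}$, the indices of all components of $y$ sum to zero. So each index is zero, and $y$ is constant on every copy of $S$. In particular the strip is unbroken and $c\in\{a,b\}$.

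The strip is also regular in $\mathcal Y$. Its index is one, and the dimension of its kernel is at most the sum of those for $y$ and for $q$. The kernel for $y$ is zero. A kernel element for $q$ is a decaying variation $\dot z$ of the roots, and it vanishes on the constant roots by the argument principle. On $Q$, the graph of $f$, it gives a holomorphic function $\dot f=-f'\dot z$. This function is real on the boundary and grows more slowly than a simple pole at each corner. By reflection it is a real constant. So the kernel has dimension one.

By Gromov compactness, a small perturbation of the complex structure does not change the count. The required coefficient is therefore the number of maps $y:\Pi\to\mathbb C^*$ with the given corners.

All moduli spaces for $y$ are regular, and the differentials between the circles vanish. So this number is a matrix entry of the TQFT map $H^*(S^1)^{\otimes2}\to H^*(S^1)^{\otimes2}$ of a disc with alternating inputs and outputs [Se, §8]. Both inputs are units. Gluing them in leaves a disc with two outputs, whose invariant is inverse to the Poincaré pairing. That invariant is $1\otimes\theta+\theta\otimes1$, where $\theta$ generates $H^1(S^1)$. This proves (2).

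**Step 4: the kernel.** We use the transition argument of Lascoux and Schützenberger [LS]. Take a nonzero degree-zero cocycle. Among the types of greatest length in its support, let $\sigma$ be the lexicographically largest. Suppose $\ell(\sigma)>0$.

Choose an inversion $a<b$ of $\sigma$ with $a$ maximal, and then $b$ maximal. Put $\tau=\sigma\circ(a\,b)$. Both $\sigma$ and $\tau$ are increasing to the right of $a$, and $\ell(\tau)=\ell(\sigma)-1$.

By (2), the coefficient of $\theta_{\tau,a}$ in the differential of the cocycle counts the types $\tau\circ(a\,c)$ in its support that have length $\ell(\sigma)$.

- If $c>a$, the length condition forces $c$ to be the first element after $a$ with $\tau(c)>\tau(a)$. So $c=b$, and the type is $\sigma$.
- If $c<a$, the length condition gives $\tau(c)<\tau(a)$. The type is then lexicographically larger than $\sigma$, so it is not in the support.

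The coefficient is $1$, a contradiction. Hence every degree-zero cocycle is supported on the order-preserving type. ∎

The rest of the proof is algebra.

## 4. Generators in degree zero

For $I<J$, let
$$B(I,J)=\bigoplus\bar C_{\sigma_k}[1]\otimes\dots\otimes\bar C_{\sigma_1}[1]$$
be the reduced bar complex of $\bar{\mathcal D}$. The sum is over composable sequences of non-identity types from $I$ to $J$.

**Lemma 4.** *$B(I,J)$ has no cohomology in positive degrees.*

*Proof.* We follow Priddy's argument for PBW algebras [Pr]. A *path* is a sequence of composable edges, with moving strands $(a_1,b_1),\dots,(a_N,b_N)$ in order of application. It is *normal* if $a_1>\dots>a_N$.

Every type is the composite of exactly one normal path: move its strands one at a time, starting from the right. Along a normal path no strand moves twice and no two strands cross twice. In particular, $\ell$ is additive along it.

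The summands of $B(I,J)$ are thus indexed by a path $\gamma$ and a set of cuts dividing $\gamma$ into normal pieces. Filter first by the sum of $\ell$ over the edges of $\gamma$, then by $N$, then lexicographically by the word $(-a_1,\dots,-a_N)$.

A component of the differential replaces a subpath $\gamma'$ by a normal path. A non-leading component lowers the sum of $\ell$. A leading component preserves that sum and the composite of $\gamma'$, and there are three cases.

- If $\gamma'$ is normal, $\gamma$ is unchanged.
- If some strand moves twice in $\gamma'$, then $N$ drops.
- Otherwise the $a_i$ in $\gamma'$ are sorted into decreasing order, which lowers the word.

So the associated graded complex is a direct sum of complexes $B_\gamma$, one for each path.

Suppose $a_i>a_{i+1}$ for some $i$. A cut at $i$ is then optional, and $B_\gamma$ is the cone of the map that removes this cut. Filter by the number of other cuts. On the graded pieces this map is the leading product of two halves of a normal path, a quasi-isomorphism by Proposition 2(c). So $B_\gamma$ is acyclic.

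If there is no such $i$, every cut is compulsory. Then $H^*(B_\gamma)=(H^*(S^1)[1])^{\otimes N}$, which lies in degrees $\le0$. ∎

Fix a total order $\prec$ refining $<$, and let $J^-$ denote the predecessor of $J$. We now form universal extensions, as in [DR].

**Proposition 5.** *For each $L$ there are twisted complexes $P_L^J$, for $J\succeq L$, with $P_L^L=\Delta_L$ and the following properties.*

**(a)** *For $I\preceq J$, the minimal form of $\hom(P^J_L,\Delta_I)$ is a free module $F_L^I$ in degree zero, independent of $J$.*

**(b)** *For $J\succ L$ there are a finite free module $G$ and an exact triangle*
$$G^*\otimes\Delta_J\to P^J_L\to P^{J^-}_L\to .$$
*Restriction along the first arrow is a map $M:F_L^J\to G$ with $\bar M=0$.*

*Proof.* Part (a) holds for $J=L$. Suppose $X=P_L^{J^-}$ has been constructed. Consider the bar complex
$$\overline{\hom}(X,\Delta_J)\ \oplus\ \bigoplus_{I<J}B(I,J)\otimes\overline{\hom}(X,\Delta_I).$$
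If $X$ is replaced by a thimble other than $\Delta_J$, this complex is acyclic, by the usual homotopy that inserts a unit. Since $X$ is built from such thimbles, it is acyclic for $X$ too.

The first summand is a subcomplex. The quotient is filtered by $I$, and has no cohomology in positive degrees by Lemma 4 and (a). Hence $\operatorname{Hom}^i_{\mathfrak m}(X,\Delta_J)=0$ for $i>1$. It also vanishes for $i<0$. So $\hom(X,\Delta_J)$ has a minimal form $M:F\to G$ in degrees $0,1$.

The identity of $G$ gives a class in $\operatorname{Hom}^1(X,G^*\otimes\Delta_J)$. Let $P_L^J$ be the corresponding extension. With a suitable sign,
$$\hom(P_L^J,\Delta_J)\simeq\big[F\oplus G\xrightarrow{(M,\,-1)}G\big]\simeq F,$$
and restriction to $G^*\otimes\Delta_J$ is $M$. Morphisms to $\Delta_I$ for $I\prec J$ are unchanged, by directedness. ∎

Let $P_L$ be the last of the $P_L^J$, so that $\hom(P_L,\Delta_I)\simeq F_L^I$ for all $I$. The object $P_L$ is built from one copy of $\Delta_L$ and from later thimbles, without shifts. So the $P_L$ generate, and morphisms between them lie in degree zero. Put
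$$A=\bigoplus_{I,L}\operatorname{Hom}_{\mathfrak m}(P_I,P_L).$$
Then, over any field $\Bbbk$ of characteristic zero,
$$D^\pi\mathcal{FS}(\pi_{n,m})\simeq\operatorname{perf}(A\otimes\Bbbk).\tag{3}$$

## 5. The moment graph

We record one consequence of Proposition 5. Let $I\prec J$, $f\in F_L^I$ and $h\in\operatorname{Hom}_{\mathfrak a}(\Delta_I,\Delta_J)$, with $L\prec J$. Then $hf$ factors through $P_L^{J^-}$, so
$$M(hf)\equiv0\pmod{\mathfrak a}.\tag{4}$$

**Lemma 6.**

**(a)** *In Proposition 5(b), $M$ is square, and up to a unit*
$$\det M=\prod_{I\nearrow J}\alpha_{IJ}^{\operatorname{rk}F_L^I}.$$
*In particular, $\Delta_J$ occurs $\operatorname{rk}F^J_L$ times in $P_L$.*

**(b)** *For every ideal $\mathfrak a$, the module $\operatorname{Hom}_{\mathfrak a}(\Delta_I,\Delta_J)$ embeds in $R/\mathfrak a$.*

**(c)** *For each edge $I\nearrow J$ there is a morphism $h_{IJ}:\Delta_I\to\Delta_J$ modulo $\alpha_{IJ}$ with $\bar h_{IJ}\ne0$.*

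*Proof.* Let $I\neq J$, and localise at a prime $\mathfrak p$ of height at most one. By Proposition 2(b), $C_\sigma$ becomes acyclic unless $x_a-x_b\in\mathfrak p$ for every moving strand $(a,b)$. No two of these forms are proportional. So $\hom(\Delta_I,\Delta_J)_{\mathfrak p}$ is acyclic unless $I\nearrow J$ is an edge and $\mathfrak p=(\alpha_{IJ})$. In that case it is equivalent to $[R_{\mathfrak p}\xrightarrow{\alpha_{IJ}}R_{\mathfrak p}]$.

The complex $M:F_L^J\to G$ is an iterated extension of complexes $\hom(\Delta_I,\Delta_J)$, one for each occurrence of $\Delta_I$ in $P_L^{J^-}$. Taking $\mathfrak p=0$ shows that $M$ is square, which gives the multiplicities. Adding the lengths of $H^1$ at each height-one prime gives the determinant.

By Proposition 3, the minimal form of $\hom(\Delta_I,\Delta_J)$ for $I\le J$ begins with one copy of $R$ in degree zero. This gives (b). For an edge, $H^0$ is nonzero over the fraction field of $R/\alpha_{IJ}$. So the first differential is divisible by $\alpha_{IJ}$, which gives (c). ∎

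**Lemma 7.** *Each $F_o^J$ has rank one. After rescaling the $h_{IJ}$ by units, there are generators $p_J\in F_o^J$ such that*
$$h_{IJ}\,p_I\equiv p_J\pmod{\alpha_{IJ}}$$
*for every edge, and $\bar p_J$ is a nonzero multiple of $e_{oJ}\bar p_o$.*

*Proof.* Let $p_o:P_o\to\Delta_o$ be the projection. There are no morphisms of negative degree between thimbles, so precomposition with $\bar p_o$ is injective in degree zero. Thus $e_{oJ}\bar p_o\ne0$ for all $J$.

Argue by induction along $\prec$. Let $J\ne o$ and $F=F_o^J$. For each edge $I\nearrow J$ put
$$v_I=h_{IJ}\,p_I\in F/\alpha_{IJ}F .$$
By Proposition 3, each $\bar v_I$ is a nonzero multiple of $e_{oJ}\bar p_o$. Choose a linear form $\lambda:F\to R$ whose reduction is nonzero on that vector. Rescale $h_{IJ}$ so that $\lambda(v_I)=1$.

*The $v_I$ agree pairwise.* Take two edges $I\nearrow J$ and $I'\nearrow J$, with moving strands $(a,b)$ and $(a',b')$. Let $\mathfrak a=(\alpha_{IJ},\alpha_{I'J})$, a prime ideal.

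If $a=a'$ or $b=b'$, then $I$ and $I'$ are joined by an edge; let $I''$ be the smaller of the two. Otherwise let $I''=(J\setminus\{b,b'\})\cup\{a,a'\}$. In both cases, each of $I,I'$ either equals $I''$ or receives an edge from $I''$ whose label lies in $\mathfrak a$.

By induction, $v_I$ and $v_{I'}$ modulo $\mathfrak a$ therefore lie in $\operatorname{Hom}_{\mathfrak a}(\Delta_{I''},\Delta_J)\,p_{I''}$. By Lemma 6(b) they are linearly dependent over the domain $R/\mathfrak a$. Since $\lambda$ equals $1$ on both, they are equal modulo $\mathfrak a$.

*The $v_I$ have a common lift.* The labels $x_a-x_b$ of edges into $J$ have $a\notin J$ and $b\in J$. A bipartite graph has no triangles, so any three of these labels are linearly independent. Modulo any one of them, the others are thus pairwise non-associate primes.

Number the labels $\alpha_1,\alpha_2,\dots$ and the corresponding vectors $v_1,v_2,\dots$. Suppose $v\in F$ lifts $v_1,\dots,v_{k-1}$. Then $v_k-v\in F/\alpha_kF$ is divisible by each of $\alpha_1,\dots,\alpha_{k-1}$, hence by their product. Adding a multiple of this product to $v$ makes it lift $v_k$ as well.

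*Conclusion.* Let $v$ be a common lift. Since $\bar v\ne0$, it is the first vector of a basis of $F$. By (4), the first column of $M$ is divisible by $\prod_{I\nearrow J}\alpha_{IJ}$. By Lemma 6(a) and induction, this product is already $\det M$, up to a unit. Any other column has entries in $\mathfrak m$, so there can be no other column. Hence $F$ has rank one, and we take $p_J=v$. ∎

**Lemma 8.** *The functor $V=\operatorname{Hom}_{\mathfrak m}(P_o,-)$ is faithful on degree-zero morphisms modulo $\mathfrak m$ between iterated extensions of thimbles.*

*Proof.* For thimbles this holds because $e_{IJ}\bar p_I\ne0$. The functor $V$ turns extensions into short exact sequences, so we can induct on source and target. Let $V(f)=0$.

If the source is an extension $X'\to X\to X''$, then $f$ vanishes on $X'$ by induction. So $f$ factors through a map from $X''$. That map is killed by $V$, since $VX\to VX''$ is onto, and hence is zero. The argument for the target is dual. ∎

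By a *sheaf* we mean finite free modules $\mathcal M^J$, one for each subset, together with maps
$$\rho_{IJ}:\mathcal M^J\to\mathcal M^I/\alpha_{IJ}\mathcal M^I\qquad(I\nearrow J).$$
A *section* over a set of vertices is a family $s_I\in\mathcal M^I$ with $\rho_{IJ}(s_J)\equiv s_I$ on all edges in that set. Write $\Gamma$ for sections, and put
$$\rho_J=(\rho_{IJ})_I:\mathcal M^J\to\bigoplus_{I\nearrow J}\mathcal M^I/\alpha_{IJ}\mathcal M^I.$$

The *Braden–MacPherson sheaf* $\mathcal B_L$ is defined up to isomorphism by a recursion [BM, §1.4]. Its stalks vanish before $L$, and its stalk at $L$ has rank one. For $J\succ L$, the map $\rho_J$ is a minimal free cover of the image of $\Gamma(\{I\prec J\})$ in the direct sum above.

The recursion in [BM] uses $\{I<J\}$ instead. This gives the same image, because by construction a section over any lower set extends to a minimal remaining vertex.

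Define a sheaf $\mathcal M_L$ by $\mathcal M_L^J=(F_L^J)^*$, with $\rho_{IJ}$ the transpose of composition with $h_{IJ}$. A morphism $g:P_o\to P_L^J$ gives elements $g_I\in\mathcal M^I_L$, for $I\preceq J$, by the rule
$$f\circ g=g_I(f)\,p_I\qquad(f\in F_L^I).$$
By Lemma 7 these form a section.

**Proposition 9.** *We have $\mathcal M_L\cong\mathcal B_L$, and $\operatorname{Hom}(P_o,P_L)\to\Gamma(\mathcal M_L)$ is an isomorphism.*

*Proof.* The map $\operatorname{Hom}(P_o,P_L)\to\mathcal M_L^I$ is onto for every $I$. Indeed, its transpose is injective modulo $\mathfrak m$ by Lemma 8, and Nakayama's lemma applies. It follows that each $\rho_{IJ}$ is onto.

Let $J\succ L$. We claim that
$$0\to G^*\xrightarrow{M^*}\mathcal M_L^J\xrightarrow{\rho_J}\bigoplus_{I\nearrow J}\mathcal M_L^I/\alpha_{IJ}\mathcal M_L^I\tag{5}$$
is exact. The composite vanishes by (4), and $M^*$ is injective by Lemma 6(a).

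At the prime $(\alpha_{IJ})$, the modules $\operatorname{coker}M^*$ and $\mathcal M_L^I/\alpha_{IJ}\mathcal M_L^I$ have the same length, again by Lemma 6(a). So the surjection induced by $\rho_{IJ}$ is an isomorphism there. At all other height-one primes, $\operatorname{coker}M^*$ vanishes. Thus if $\rho_J(w)=0$, the vector $(M^*)^{-1}w$ is regular at every height-one prime. Since $R$ is factorial, it lies in $G^*$. This proves the claim.

Now consider the commutative diagram with exact rows
$$\begin{array}{ccccccc}
0\to&G^*&\to&\operatorname{Hom}(P_o,P_L^J)&\to&\operatorname{Hom}(P_o,P_L^{J^-})&\to0\\
&\downarrow{\scriptstyle M^*}&&\downarrow&&\downarrow\\
0\to&\ker\rho_J&\to&\Gamma(\{I\preceq J\})&\to&\Gamma(\{I\prec J\}).
\end{array}$$
The left arrow is an isomorphism by (5). The right arrow is one by induction, starting from $\operatorname{Hom}(P_o,\Delta_L)=Rp_L$. So the middle arrow is an isomorphism, and every section over $\{I\prec J\}$ extends to $J$.

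Since sections also surject onto $\mathcal M_L^J$, the image of $\rho_J$ equals the image of $\Gamma(\{I\prec J\})$. The cover is minimal by (5), because $\bar M=0$. This is the recursion defining $\mathcal B_L$. ∎

In the bases dual to the $p_I$, the sheaf $\mathcal M_o$ is the structure sheaf: its stalks are $R$ and its maps are the quotient maps. For $\zeta\in\operatorname{End}(P_o)$ we have $(g\zeta)_I=\zeta_Ig_I$. So Proposition 9 identifies $\operatorname{End}(P_o)$ with the ring $\Gamma(\mathcal B_o)$, and $\operatorname{Hom}(P_o,P_L)$ with its module $\Gamma(\mathcal B_L)$.

## 6. Proof of the theorem

Let $\mathrm{Gr}$ be the Grassmannian of $n$-planes in $\mathbb C^m$. Index its Schubert varieties $Z_I$ so that $Z_J\subset Z_I$ exactly when $I\le J$. Its moment graph is our labelled graph of subsets and edges. With complex coefficients, put
$$H=H^*(\mathrm{Gr}),\qquad\mathcal E=\bigoplus_{I,L}\operatorname{Ext}^*\big(IC(Z_I),IC(Z_L)\big).$$
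Let $d_L^J$ be the total dimension of the stalk of $IC(Z_L)$ at the fixed point $J$. We use the following results.

**(C1)** [BM, §1.5] For the graded sheaf $\mathcal B_L$ over $\mathbb C[x_1,\dots,x_m]$, the stalk at $J$ has rank $d_L^J$. Setting the $x_a$ to zero in $\Gamma(\mathcal B_o)$ gives the ring $H$. Doing so in $\Gamma(\mathcal B_L)$ gives the $H$-module $IH^*(Z_L)$.

**(C2)** [Gi; BGS, §3] Hypercohomology is a graded isomorphism
$$\operatorname{Ext}^*\big(IC(Z_I),IC(Z_L)\big)\cong\operatorname{Hom}_H\big(IH^*(Z_I),IH^*(Z_L)\big).$$
By parity vanishing, this space has dimension $\sum_Jd_I^Jd_L^J$.

**(C3)** [Br; St; BS, III; BGS, §3] Finite-dimensional $K$-modules over $\mathbb C$ are equivalent to Schubert-constructible perverse sheaves on $\mathrm{Gr}$. Ext groups in this abelian category agree with those in the derived category of sheaves.

**(C4)** [BS, I and II] Over any field, $K$ is finite-dimensional, Koszul, of finite global dimension, and isomorphic to its opposite. Its degree-zero part $K_0$ is a product of copies of the field.

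Work first over $\mathbb Q$, and put $K^!=\operatorname{Ext}_K^*(K_0,K_0)$. By (C3), $K^!\otimes\mathbb C\cong\mathcal E$ as graded algebras. We write $\epsilon_I$ for the evident idempotents in $A$, $\mathcal E$ and $K^!$.

**Lemma 10.** *There is an isomorphism $A\otimes\mathbb C\cong\mathcal E$ of ungraded algebras preserving the $\epsilon_I$.*

*Proof.* The recursion for $\mathcal B_L$ and the formation of sections commute with the flat extensions $R\to\mathbb C[[x]]\leftarrow\mathbb C[x]$. So Proposition 9 and (C1) give $\operatorname{rk}F_L^J=d_L^J$, and $V(P_L)\otimes\mathbb C\cong IH^*(Z_L)$ as $H$-modules. By Lemma 8 and (C2), $V$ induces an injective homomorphism
$$A\otimes\mathbb C\hookrightarrow\operatorname{End}_H\Big(\bigoplus_LIH^*(Z_L)\Big)=\mathcal E.$$
Since $\Delta_J$ occurs $d_L^J$ times in $P_L$, we have $\dim\operatorname{Hom}_{\mathfrak m}(P_I,P_L)=\sum_Jd_I^Jd_L^J$. By (C2), the two algebras have the same dimension. ∎

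The next lemma is needed only to pass from $\mathbb C$ to every field of characteristic zero.

**Lemma 11.** *$A\cong K^!$ as ungraded $\mathbb Q$-algebras.*

*Proof.* By Lemma 10, the isomorphisms preserving the $\epsilon_I$ form a torsor under the $\mathbb Q$-group $\mathrm{Aut}$ of automorphisms of $K^!$ fixing the $\epsilon_I$. The algebra $K^!$ is generated in degrees $0$ and $1$. Passing to the associated graded of its radical filtration therefore exhibits $\mathrm{Aut}$ as an extension of its subgroup $\mathrm{Aut}_0$ of graded automorphisms by a unipotent group.

By Hilbert's Theorem 90 and its additive form, it suffices to show that $\mathrm{Aut}_0$ is a split torus. We show that it is the image of the split torus which acts by rescaling the grading and by conjugating with elements $\sum t_I\epsilon_I$. This can be checked over $\mathbb C$. So let $g$ be a graded automorphism of $\mathcal E$ fixing the $\epsilon_I$.

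We have $\epsilon_o\mathcal E\epsilon_o=H$ and $\epsilon_I\mathcal E\epsilon_o=IH^*(Z_I)$. The lowest-degree parts of $\epsilon_o\mathcal E\epsilon_I$ and $\epsilon_I\mathcal E\epsilon_o$ are lines, and their product is spanned by the Schubert class $[Z_I]$. So $g$ multiplies each Schubert class by a scalar.

By Pieri's rule, that scalar is $c^{\operatorname{codim}Z_I}$, where $c$ is the scalar for the Schubert divisor. After rescaling the grading, we may assume that $g$ is the identity on $H$.

Now $g$ acts on each $\epsilon_I\mathcal E\epsilon_o$ by an $H$-linear map of degree zero. By (C2), this map is a scalar. After a conjugation, $g$ is the identity on $\mathcal E\epsilon_o$. By (C2) again, $\mathcal E$ acts faithfully on $\mathcal E\epsilon_o$, so $g=1$. ∎

*Proof of the theorem.* Extend scalars to $\Bbbk$. By (3) and Lemma 11,
$$D^\pi\mathcal{FS}(\pi_{n,m})\simeq\operatorname{perf}(K^!),$$
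where $K^!$ is placed in cohomological degree zero.

By (C4) and Koszul duality [BGS, §2], $K^!$ is a finite-dimensional Koszul algebra with $\operatorname{Ext}^*_{K^!}(K_0,K_0)\cong K$. Since $K$ is finite-dimensional, $K^!$ has finite global dimension. So the sum $K_0$ of its simple modules is perfect and generates $\operatorname{perf}(K^!)$.

The derived endomorphism algebra of $K_0$ carries the additional Koszul grading, in which $\operatorname{Ext}^i$ has weight $i$. On a minimal model, $\mu^d$ preserves weight and has cohomological degree $2-d$. It therefore vanishes unless $d=2$. Hence this endomorphism algebra is quasi-isomorphic to $K$ with zero differential, and
$$D^\pi\mathcal{FS}(\pi_{n,m})\simeq\operatorname{perf}(K).\qquad∎$$
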